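\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathabx}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rodd}{R_2^{\scriptscriptstyle {\rm odd}}}
\newcommand{\Reven}{R_1^{\scriptscriptstyle {\rm even}}}

\begin{document}
\title[Unbounded operators related to subordination]
{Unbounded operators related to subordination for free multiplicative convolutions}
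\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenczewski realized subordination for the free multiplicative convolution by bounded positive operators. We extend his theorem to unbounded operators, only one of which has to be positive. Although the underlying state is not a trace, the subordination operators and branches are self-adjoint on their natural domains, so that no closures are needed. This follows from a theorem on sums and products of unbounded operators on the product Hilbert space of an arbitrary tree, in the sense of Jekel and Liu. We also prove that the decompositions of the free and s-free convolutions into orthogonal convolutions converge at the rate $1/n$, without any assumption on moments or tails. This rate is optimal.
\end{abstract}

\section{Introduction}

If $X_1\geq 0$ and $X_2$ are free self-adjoint random variables with distributions $\mu_1$ and $\mu_2$, then the distribution of $\sqrt{X_1}X_2\sqrt{X_1}$ is the free multiplicative convolution $\mu_1\boxtimes\mu_2$. For unbounded variables it was introduced by Bercovici and Voiculescu \cite{BV}. We write $\cM_{\R}$ and $\cM_{\R_+}$ for the sets of probability measures on $\R$ and on $\R_+=[0,\infty)$, and we use the transforms
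\begin{equation}\tag{1.1}
\psi_\mu(z)=\int\frac{zt}{1-zt}\,d\mu(t),\qquad
\eta_\mu(z)=\frac{\psi_\mu(z)}{1+\psi_\mu(z)},\qquad
\rho_\mu(z)=\frac{\eta_\mu(z)}{z}.
\end{equation}

Let $\mu_1\in\cM_{\R_+}$ and $\mu_2\in\cM_{\R}$ be different from $\delta_0$. The subordination property says that there is a measure $\mu_2\boxslash\mu_1\in\cM_{\R}\setminus\{\delta_0\}$ for which
\begin{equation}\tag{1.2}
\eta_{\mu_1\boxtimes\mu_2}(z)=\eta_{\mu_1}(\eta_{\mu_2\boxslash\mu_1}(z)),\qquad z\in\C^+ .
\end{equation}
For $\mu_2\in\cM_{\R_+}$ this is due to Biane \cite{Bi}; see also \cite{BB}. The general case was proved by Arizmendi, Hasebe and Kitagawa \cite{AHK}, who denote this measure by ${\mathbb B}_{\mu_1}(\mu_2)$. We follow Lenczewski \cite{L2} in calling it the {\it s-free multiplicative convolution}.

The main theorem of \cite{L2} explains (1.2) in terms of operators when $X_1$ and $X_2$ are bounded and positive. The product $\sqrt{X_1}X_2\sqrt{X_1}$ is factored into two variables which are monotone independent after the unit is subtracted. One of them has the distribution of a `subordination branch', which is a product of two s-free variables. The additive counterpart had been found in \cite{L1}. Jekel and Liu \cite{JL} later placed the free, s-free, monotone, boolean and orthogonal products of Hilbert spaces in one family, indexed by rooted trees.

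All these constructions use bounded operators. Unbounded free variables can be added and multiplied because they are affiliated with a finite von Neumann algebra \cite{BV}. Franz \cite{Fr} treated pairs of unbounded monotone or boolean independent variables by computing resolvents explicitly. Neither method is available for the s-free product or for a general tree, where the state is not a trace and the tree may be infinite. Davis, Jekel and Wang \cite{DJW} defined additive tree convolutions of arbitrary measures by complex analysis, without operators, and \cite{JOW} relies on that definition.

In this paper we construct the unbounded operators. Sums and products are always taken on their {\it natural domains}
$$
D(A+B)=D(A)\cap D(B),\qquad D(AB)=\{h\in D(B):Bh\in D(A)\},
$$
and equalities of operators include equality of domains. Let $X_1,X_2$ act on the free product of Hilbert spaces, with vacuum state $\varphi$. Our first result is the following (Theorem \ref{thm:sub}).

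\medskip
{\sc Subordination for unbounded operators.}
{\it Let $X_1\geq 0$ and $X_2$ be free self-adjoint operators with distributions $\mu_1,\mu_2\neq\delta_0$. Then
\begin{equation}\tag{1.3}
\sqrt{X_1}X_2\sqrt{X_1}=\sqrt{y}\,Y\sqrt{y},
\end{equation}
where $y\geq 0$ and $Y$ have distributions $\mu_1$ and $\mu_2\boxslash\mu_1$, and the pair $(y-1,Y-1)$ is monotone independent. The operator $Y$ is a direct sum of copies of the branch $\sqrt{\Reven}\Rodd\sqrt{\Reven}$, and the pair $(\Rodd-1,\Reven-1)$ is s-free. The branch, $Y$ and the product {\rm (1.3)} are self-adjoint on their natural domains.}
\medskip

The difficult part is self-adjointness, and we prove it for every tree $\cT$ on $N$ letters. Given operators $a_1,\ldots,a_N$, let $S_j$ be the copy of $a_j$ on the $\cT$-product space. Let $R_j$ be its unitization, which acts as the identity where $a_j$ does not act. A special case of Theorem \ref{thm:sa} reads as follows.

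\medskip
{\sc Self-adjointness theorem.}
{\it Let $a_1,\ldots,a_N$ be self-adjoint, with distributions $\mu_1,\ldots,\mu_N$. For every tree, $S_1+\ldots+S_N$ is self-adjoint on its natural domain. So is
\begin{equation}\tag{1.4}
\sqrt{R_1}\cdots\sqrt{R_{N-1}}\,R_N\sqrt{R_{N-1}}\cdots\sqrt{R_1},
\end{equation}
provided that $a_1,\ldots,a_{N-1}\geq 0$, no $\mu_j$ is $\delta_0$ and, if $N\geq 3$, $\mu_N$ is not a point mass at a negative number.}
\medskip

This gives an operator model for the convolutions of \cite{DJW}, and a multiplicative convolution for each tree. Even for free variables, the usual statement is only essential self-adjointness (see \cite[Section 2.3]{Fr}). None of the excluded measures can be allowed. Moreover, the theorem cannot be extended to all polynomials on any tree other than the free one.

Finally, recall the monotone and orthogonal multiplicative convolutions \cite{Be,L2}, given by $\eta_{\mu\circlearrowright\nu}=\eta_\mu\circ\eta_\nu$ and $\rho_{\mu\angle\nu}=\rho_\mu\circ\eta_\nu$. Put
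\begin{equation}\tag{1.5}
\sigma_n=\mu_2\angle(\mu_1\angle(\mu_2\angle\ldots))\qquad(n\ {\rm factors}),
\end{equation}
where the inner brackets are read at the level of transforms. For compactly supported measures on $\R_+$, it is shown in \cite{L2} that $\sigma_n\to\mu_2\boxslash\mu_1$. Such iterations also underlie the fixed point method of \cite{BB,AHK}. We determine the rate of convergence. Let $\kappa(x)=(x-i)/(x+i)$ and
\begin{equation}\tag{1.6}
d(\nu,\nu')=\sup\Big\{\Big|\int f\,d\nu-\int f\,d\nu'\Big|:\ |f(x)-f(x')|\leq|\kappa(x)-\kappa(x')|\Big\}.
\end{equation}
This is the Wasserstein distance for the chordal metric, and it metrizes weak convergence on $\cM_{\R}$.

\medskip
{\sc Approximation theorem.}
{\it If $\mu_1\in\cM_{\R_+}$ and $\mu_2\in\cM_{\R}$ are different from $\delta_0$, then $\sigma_n\in\cM_{\R}$ and, for some $C=C(\mu_1,\mu_2)$,
\begin{equation}\tag{1.7}
d(\sigma_n,\mu_2\boxslash\mu_1)\leq\frac{C}{n},\qquad
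d(\mu_1\circlearrowright\sigma_n,\mu_1\boxtimes\mu_2)\leq\frac{C}{n}.
\end{equation}
The order $1/n$ in the approximation of $\mu_1\boxtimes\mu_2$ cannot be improved in general.}
\medskip

The same bound holds for any two trees which agree up to depth $n$. The constant comes from a compactness argument and is not explicit.

The idea behind these results is simple. A vector in the far spectral tail of $R_j$ lives almost entirely on tensors whose first factor has index $j$, and the other operators treat such a vector as a new vacuum. Near orthogonality of this kind is familiar from norm estimates for sums of free variables \cite{Vo}. We use it to reduce self-adjointness to a non-vanishing statement about finitely many vectors.

Section 2 fixes the notation, and Section 3 contains a criterion for self-adjointness of sums and products. In Section 4 we verify this criterion on trees. Section 5 deals with continuity and the rate of convergence, and Section 6 with orthogonal decompositions. The subordination and approximation theorems are proved in Section 7. Section 8 shows that the results are sharp.

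\section{Preliminaries}

We use the following facts from \cite[Section 2.1]{AHK}. If $\mu\in\cM_{\R}\setminus\{\delta_0\}$, then $\eta_\mu$ is analytic and non-zero on $\C^+$, and
\begin{equation}\tag{2.1}
\arg z\leq\arg\eta_\mu(z)\leq\arg z+\pi .
\end{equation}
If $\mu\in\cM_{\R_+}\setminus\{\delta_0\}$, then $\eta_\mu$ is an analytic self-map of $\C\setminus\R_+$ which commutes with conjugation, and $\arg\eta_\mu(z)<\pi$ on $\C^+$. Weak convergence of measures implies locally uniform convergence of the transforms on these domains. The map $\boxtimes:\cM_{\R_+}\times\cM_{\R}\to\cM_{\R}$ is weakly continuous \cite[Corollary 1.2]{AHK}.

\begin{Lemma}\label{lem:tr}
Let $\mu\in\cM_{\R_+}$ and $\sigma\in\cM_{\R}$ be different from $\delta_0$. Then $z\rho_\mu(\eta_\sigma(z))\in\C^+$ for $z\in\C^+$. Moreover, $\mu$ and $\eta_\mu\circ\eta_\sigma$ determine $\sigma$.
\end{Lemma}
{\it Proof.}
Put $w=\eta_\sigma(z)$. If $w\in\C^+$, then $0\leq\arg\rho_\mu(w)<\pi-\arg w\leq\pi-\arg z$. If $w<0$, then $\rho_\mu(w)>0$. Otherwise $\arg w=\pi+\vartheta$ with $0<\vartheta\leq\arg z$, and conjugation gives $-\vartheta<\arg\rho_\mu(w)\leq 0$. This proves the first claim.

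By (2.1), $\eta_\sigma$ maps the positive imaginary axis into $\{w\neq 0:\Re w\leq 0\}$. It therefore suffices to show that $\psi_\mu$ is injective on this set. Since $\Im\psi_\mu(w)$ has the sign of $\Im w$, we may assume that $\Im w,\Im w'\geq 0$. Then
$$
\psi_\mu(w)-\psi_\mu(w')=(w-w')\int\frac{t\,d\mu(t)}{(1-wt)(1-w't)} .
$$
For $t>0$ the integrand has argument in $[0,\pi)$, so the integral is not zero.
\hfill $\blacksquare$

\medskip
Let $I=\{1,\ldots,N\}$. A {\it word} is a finite sequence of letters from $I$ in which neighbouring letters differ. The length of a word $\alpha$ is $|\alpha|$, and $\emptyset$ is the empty word. A {\it tree} is a set of words which contains $\emptyset$ and is closed under deleting the first letter. The {\it branch} of a tree $\cT$ at a word $\beta$ is the tree
$$
\cT/\beta=\{\emptyset\}\cup\{\alpha:\alpha\beta\in\cT\}.
$$
We write $\cT_n\to\cT$ if the indicator functions converge pointwise.

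Let $(\cH_j,\xi_j)$, $j\in I$, be Hilbert spaces with unit vectors, and let $\cH_j^0=\cH_j\ominus\C\xi_j$. Their free product is
\begin{equation}\tag{2.2}
\cH=\bigoplus_\alpha\cH^0_\alpha,\qquad
\cH^0_\emptyset=\C\xi,\qquad
\cH^0_{j_1\ldots j_m}=\cH^0_{j_1}\otimes\ldots\otimes\cH^0_{j_m}.
\end{equation}
The component of $h\in\cH$ in $\cH^0_\alpha$ is $h(\alpha)$, and the projection onto $\C\xi$ is $P_\xi$. Distributions refer to the state $\varphi=\langle\,\cdot\,\xi,\xi\rangle$.

If $\alpha$ does not begin with $j$, then
$$
\cH^0_\alpha\oplus\cH^0_{j\alpha}=\cH_j\otimes\cH^0_\alpha .
$$
We call this space the {\it $j$-block} $\{\alpha,j\alpha\}$, and we say that it is {\it active} for $\cT$ if $j\alpha\in\cT$. For each $j$, the space $\cH$ is the direct sum of the $j$-blocks.

\begin{Definition}
{\rm Let $a_j$ be a closed densely defined operator on $\cH_j$. The operators $S_j=S_j^{\cT}$ and $R_j=R_j^{\cT}$ on $\cH$ both act as $a_j\otimes 1$ on the active $j$-blocks. On the other $j$-blocks, $S_j=0$ and $R_j=1$. We call $a_j$ {\it non-null} if $\xi_j$ belongs neither to $\ker a_j$ nor to $\ker a_j^*$.}
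\end{Definition}

If $a_j$ is self-adjoint, $\mu_j$ denotes its distribution with respect to $\xi_j$. In this case non-null means $\mu_j\neq\delta_0$.

The subspace $\cH_{\cT}=\bigoplus_{\alpha\in\cT}\cH^0_\alpha$ reduces all these operators. It is the $\cT$-free product of \cite{JL}. We work on the larger space $\cH$ in order to compare different trees. The tree of all words gives free variables $X_j=S_j=R_j$. The trees $\{\emptyset,1,2\}$, $\{\emptyset,1,2,21\}$ and $\{\emptyset,1,21\}$ give the boolean, monotone and orthogonal products.

For a closed densely defined operator $A$, put
$$
c(A)=(1+A^*A)^{-1/2},\qquad s(A)=A\,c(A).
$$
These are contractions, $c(A)$ is injective, $s(A)^*=s(A^*)$, and $t\mapsto(c(A)t,s(A)t)$ is an isometry onto the graph of $A$ (see \cite[Section 7.3]{Sch}). The graph of $A$ is the orthogonal complement of $\{(-A^*v,v):v\in D(A^*)\}$. Therefore
\begin{equation}\tag{2.3}
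x\in D(A)\ {\rm and}\ Ax=x'\quad\Longleftrightarrow\quad c(A^*)x'=s(A)x .
\end{equation}
In particular, $c(A^*)s(A)=s(A)c(A)$.

\section{Sums and products of closed operators}

The criterion of this section is a form of the closed range theorem, and it does not involve independence. For other criteria of this type, see \cite{ST}.

Let $A_1,\ldots,A_k$ be closed densely defined operators on $\cH$, and put $c_l=c(A_l)$, $s_l=s(A_l)$. For the product $W=A_k\cdots A_1$ we set $W^\dagger=A_1^*\cdots A_k^*$, and we define $F:\cH^k\to\cH^{k+1}$ by
\begin{equation}\tag{3.1}
Ft=(c_1t_1,\ c_2t_2-s_1t_1,\ \ldots,\ c_kt_k-s_{k-1}t_{k-1},\ -s_kt_k).
\end{equation}
For the sum $W=A_1+\ldots+A_k$ of self-adjoint operators we set $W^\dagger=W$ and
\begin{equation}\tag{3.2}
Ft=(s_1t_1+\ldots+s_kt_k,\ -c_1t_1,\ \ldots,\ -c_kt_k).
\end{equation}
The {\it intermediate vectors} of $h\in D(W)$ are $h_0=h$ together with $h_l=A_l\cdots A_1h$ for a product, or $h_l=A_lh$ for a sum, where $1\leq l\leq k$.

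\begin{Lemma}\label{lem:crit}
Suppose that $\|Ft\|\geq\gamma\|t\|$ for all $t$, where $\gamma>0$. Then $W^\dagger$ is densely defined, $W=(W^\dagger)^*$, and
\begin{equation}\tag{3.3}
\sum_{l=0}^k\|h_l\|^2\leq k\gamma^{-2}(\|h\|^2+\|Wh\|^2),\qquad h\in D(W).
\end{equation}
\end{Lemma}
{\it Proof.}
By (2.3), a vector $v=(v_0,\ldots,v_k)$ belongs to $\ker F^*$ if and only if, for all $l$,
\begin{equation}\tag{3.4}
v_{l-1}=A_l^*v_l\quad({\rm product}),\qquad v_l=A_lv_0\quad({\rm sum}).
\end{equation}
Put $J(h,f)=(h,0,\ldots,0,-f)$ for a product and $J(h,f)=(f,-h,\ldots,-h)$ for a sum. Then $J(h,f)$ is in the range of $F$ if and only if $h\in D(W)$ and $Wh=f$. By (3.4), it is orthogonal to $\ker F^*$ if and only if
$$
\langle W^\dagger g,h\rangle=\langle g,f\rangle\qquad{\rm for\ all}\ g\in D(W^\dagger).
$$
The range of $F$ is closed, so these two conditions are equivalent. Taking $h=0$ shows that $D(W^\dagger)$ is dense, and then $W=(W^\dagger)^*$. Finally, if $Ft=J(h,Wh)$, then $\sum_l\|h_l\|^2\leq\|t\|^2$. This gives (3.3).
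\hfill $\blacksquare$

\medskip
We call $W$ {\it symmetric in form} if it is a sum, or a product with $A_l^*=A_{k+1-l}$ for all $l$. Define $L_\pm:\cH^{k+1}\to\cH$ by $L_\pm v=v_0\pm iv_k$ for a product, and by $L_\pm v=v_1+\ldots+v_k\pm iv_0$ for a sum.

\begin{Lemma}\label{lem:cay}
If, in addition, $W$ is symmetric in form, then it is self-adjoint. Its Cayley transform $U=\kappa(W)$ is
\begin{equation}\tag{3.5}
U=L_-\Pi L_+^*\,(L_+\Pi L_+^*)^{-1},\qquad{\it where}\quad\Pi=1-F(F^*F)^{-1}F^*,
\end{equation}
and $L_+\Pi L_+^*\geq\gamma^2/k$.
\end{Lemma}
{\it Proof.}
Self-adjointness follows from Lemma \ref{lem:crit}. The operator $\Pi$ projects onto $\ker F^*$. By (3.4), the elements $v$ of this kernel are the tuples of intermediate vectors of the vectors $h\in D(W)$, listed backwards in the case of a product. For such a tuple, $L_\pm v=(W\pm i)h$.

Given $g\in\cH$, take $h=(W+i)^{-1}g$. Then $\|v\|\leq\sqrt{k}\,\gamma^{-1}\|g\|$ by (3.3), and
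$$
\|g\|^2=\langle v,\Pi L_+^*g\rangle\leq\sqrt{k}\,\gamma^{-1}\|g\|\,\|\Pi L_+^*g\|.
$$
This proves the lower bound. The vector $v'=\Pi L_+^*(L_+\Pi L_+^*)^{-1}g$ lies in $\ker F^*$ and satisfies $L_+v'=g$. Hence $v'=v$ and $L_-v'=Ug$.
\hfill $\blacksquare$

\section{Singular chains and self-adjointness}

We now bound $F$ from below, uniformly in the tree and under small perturbations of the operators. Let $(\cT_n)$ be any sequence of trees. For each $j$, let $(a_j^{(n)})$ be a sequence of one of two kinds:
\begin{itemize}
\item if $a_j$ is self-adjoint, the $a_j^{(n)}$ are self-adjoint and converge to $a_j$ in the strong resolvent sense;
\item otherwise $a_j^{(n)}=a_j$ for all $n$.
\end{itemize}
We call such data {\it admissible}. The operators $c(a_j^{(n)})$ and $s(a_j^{(n)})$ then converge strongly, and the same is true with $a_j^{(n)*}$ in place of $a_j^{(n)}$.

In the proofs, the operators are built from $\cT_n$ and $a_j^{(n)}$, the vectors depend on $n$, and limits refer to $n\to\infty$. We usually omit the index $n$. Let $Q_j$ be the projection onto the sum of the spaces $\cH^0_\alpha$ for which $\alpha$ does not begin with $j$.

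\begin{Lemma}\label{lem:tail}
Let $A$ be one of $S_j$, $R_j$, $R_j^*$. If $u$ is a bounded sequence with $c(A)u\to 0$, then $Q_ju\to 0$.
\end{Lemma}
{\it Proof.}
Let $b$ be $a_j$ or $a_j^*$, according to the choice of $A$. Put $f_\varepsilon(x)=\min(1,x/\varepsilon)$, where $0<\varepsilon<1/2$. Then $f_\varepsilon(c(A))u\to 0$. The operator $1-f_\varepsilon(c(A))$ vanishes on the inactive $j$-blocks. On an active block, $Q_j$ projects onto $\xi_j\otimes\cH^0_\alpha$. Hence
$$
\|Q_j(1-f_\varepsilon(c(A)))\|\leq\|(1-f_\varepsilon(c(b^{(n)})))\xi_j\|\longrightarrow\|(1-f_\varepsilon(c(b)))\xi_j\| .
$$
The last norm tends to zero with $\varepsilon$, because $c(b)$ is injective.
\hfill $\blacksquare$

\medskip
We say that a sum or a product is {\it stable} if, for all admissible data, its operators $F_n$ satisfy
$$
\liminf_{n\to\infty}\ \inf_{\|t\|=1}\|F_nt\|>0 .
$$
Taking $a_j^{(n)}=a_j$, we see that a stable expression satisfies the hypothesis of Lemma \ref{lem:crit} with one constant $\gamma$ for all trees.

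\begin{Proposition}\label{prop:sum}
If all $a_j$ are self-adjoint, then $S_1+\ldots+S_N$ is stable.
\end{Proposition}
{\it Proof.}
Otherwise, along a subsequence, there are unit vectors $t$ with $Ft\to 0$. Put $x_j=s_jt_j$. Then $c_jt_j\to 0$ and $\sum_jx_j\to 0$. Since $c_jx_j=s_jc_jt_j\to 0$, Lemma \ref{lem:tail} gives $Q_jx_j\to 0$. The projections $1-Q_j$ are mutually orthogonal, so every $x_j$ tends to zero. Thus $\|t_j\|^2=\|c_jt_j\|^2+\|x_j\|^2\to 0$ for all $j$, a contradiction.
\hfill $\blacksquare$

\medskip
For products there is an obstruction. Consider a formal product $W=A_k\cdots A_1$, where $A_l$ is one of the symbols $R_{j_l}$, $R_{j_l}^*$. If $a_j$ is self-adjoint, we identify the symbols $R_j$ and $R_j^*$.

\begin{Definition}
{\rm A {\it singular chain} for $W$ consists of an index $p<k$, a tree $\cT'$ which does not contain the one-letter word $j=j_p$, and vectors
$$
v_p=\xi,\ v_{p+1},\ \ldots,\ v_k=0
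$$
in $\cH$ with the following properties. Let $A_l'$ be the operator $A_l$ built from $\cT'$ and $a_{j_l}$. For $p<l\leq k$ we require that $v_{l-1}\in D(A_l')$ and
\begin{enumerate}
\item[(a)] $v_l=A_l'v_{l-1}$ if $j_l\neq j$,
\item[(b)] $v_l-A_l'v_{l-1}\in\C\xi$ if $j_l=j$,
\item[(c)] $v_{l-1}\perp\xi$ if the symbol $A_l$ is $A_p^*$.
\end{enumerate}}
\end{Definition}

\begin{Proposition}\label{prop:chain}
A product which has no singular chain is stable.
\end{Proposition}
{\it Proof.}
Suppose that $Ft\to 0$ for a sequence of unit vectors $t$. We construct a singular chain, passing to subsequences whenever necessary.

\smallskip
{\it Step 1. An approximate chain.}
Put $u_{l-1}=c_lt_l$ for $1\leq l\leq k$, and put $u_k=0$. By (3.1), $u_0\to 0$ and $u_l-s_lt_l\to 0$. Consequently,
\begin{equation}\tag{4.1}
c(A_l^*)u_l-s(A_l)u_{l-1}\to 0,\qquad 1\leq l\leq k .
\end{equation}
Since $\|t_l\|^2=\|u_{l-1}\|^2+\|u_l\|^2+o(1)$, not all $u_l$ tend to zero. Let $p$ be the first index for which $u_p$ does not, so that $1\leq p<k$, and put $j=j_p$. We may assume that $\|u_p\|$ is bounded away from zero. By (4.1) and Lemma \ref{lem:tail},
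\begin{equation}\tag{4.2}
c(A_p^*)u_p\to 0\qquad{\rm and}\qquad Q_ju_p\to 0 .
\end{equation}

\smallskip
{\it Step 2. A new vacuum.}
Define the {\it type} of a word $\beta$ beginning with $j$ to be the tree of all words of length at most $2k$ in $\cT_n/\beta$. There are finitely many possible types, and none of them contains $j$. Thus we can fix a type $\cT'$ such that the norm of
$$
m=\sum_{\beta\ {\rm of\ type}\ \cT'}u_p(\beta)
$$
has a positive limit. Let $E$ be the projection onto the sum of the $j$-blocks which contain these words $\beta$. It commutes with $c(A_p^*)$, and $m=E(1-Q_j)u_p$. Hence (4.2) gives
\begin{equation}\tag{4.3}
c(A_p^*)m\to 0 .
\end{equation}

\smallskip
{\it Step 3. Weak limits.}
Let $\Omega$ be the finite set of words of length at most $2k$ which do not end with $j$. For $\alpha\in\Omega$, define $V_\alpha:\cH^0_\alpha\to\cH$ by $V_\alpha h=h\otimes m$, with the convention $\xi\otimes m=m$. This is $\|m\|$ times an isometry. We may assume that all the weak limits
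$$
w_l(\alpha)=\lim_nV_\alpha^*u_l\in\cH^0_\alpha
$$
exist. Then $w_{p-1}=0$, $w_k=0$ and $w_p(\emptyset)=(\lim\|m\|^2)\,\xi\neq 0$.

Let $i=j_l$, and let $\{\alpha,i\alpha\}$ be an $i$-block with $i\alpha\in\Omega$. For each $\beta$ of type $\cT'$, the $i$-block $\{\alpha\beta,i\alpha\beta\}$ is active for $\cT_n$ exactly when $i\alpha\in\cT'$. Therefore, on the block $\{\alpha,i\alpha\}$, the map $h\mapsto h\otimes m$ and its adjoint intertwine $c(A_l^*)$ and $s(A_l)$ with the same operators built from $\cT'$ and $a_i^{(n)}$. The latter converge strongly, together with their adjoints. We can thus pass to the weak limit in (4.1). By (2.3), we obtain
\begin{equation}\tag{4.4}
w_l=A_l'w_{l-1}\quad{\rm on\ every}\ i{\rm -block}\ \{\alpha,i\alpha\}\ {\rm with}\ i=j_l,\ i\alpha\in\Omega,
\end{equation}
where the statement includes that this part of $w_{l-1}$ lies in the domain. Moreover, if $A_l$ is the symbol $A_p^*$, then $\langle u_{l-1},m\rangle=\langle t_l,c(A_p^*)m\rangle\to 0$ by (4.3). Hence
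\begin{equation}\tag{4.5}
w_{l-1}(\emptyset)=0\qquad{\rm if}\ A_l=A_p^* .
\end{equation}

\smallskip
{\it Step 4. Truncation.}
Every $\alpha\in\Omega$ with $0<|\alpha|<2k$ lies in one of the blocks in (4.4), and the other word of that block has length $|\alpha|\pm 1$. Starting from $w_{p-1}=0$, we get by induction on $r$ that
$$
w_{p+r}(\alpha)=0\qquad{\rm for}\ r<|\alpha|<2k-r .
$$
In particular, $w_p,\ldots,w_k$ vanish on the words of length $k$.

Let $v_l$ be the sum of the $w_l(\alpha)$ over $\alpha\in\Omega$ with $|\alpha|<k$. Then $v_p$ is a non-zero multiple of $\xi$, and $v_k=0$. Let $l>p$, $i=j_l$, and consider an $i$-block $\{\alpha,i\alpha\}$. If $i\alpha\in\Omega$ and $|\alpha|<k$, then $v_l=A_l'v_{l-1}$ on this block by (4.4). If $|\alpha|\geq k$, or if $\alpha$ ends with $j$, both vectors vanish on it. The only remaining block is $\{\emptyset,j\}$, which occurs when $i=j$. It is inactive for $\cT'$, and on it both vectors are multiples of $\xi$.

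This proves (a) and (b), and (c) is (4.5). After rescaling, we have a singular chain.
\hfill $\blacksquare$

\medskip
To exclude singular chains we use the following observation.

\begin{Lemma}\label{lem:new}
Let $a_i$ be non-null, and let $A$ be $R_i$ or $R_i^*$ for some tree. Suppose that $0\neq v\in D(A)$ is supported on words which do not begin with $i$. Then $Av\neq 0$, and $Av$ is supported on words $\alpha$, $i\alpha$ with $v(\alpha)\neq 0$.
\end{Lemma}
{\it Proof.}
On each $i$-block, $v$ has the form $\xi_i\otimes h$. If $h\neq 0$, then $A$ sends this vector to itself, to $a_i\xi_i\otimes h$, or to $a_i^*\xi_i\otimes h$. None of these is zero.
\hfill $\blacksquare$

\begin{Theorem}\label{thm:sa}
Let $a_1,\ldots,a_N$ be closed and densely defined. The following sums and products are stable, and the assertions hold on their natural domains, for every tree.
\begin{enumerate}
\item If all $a_j$ are self-adjoint, then $S_1+\ldots+S_N$ is self-adjoint.
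\item If all $a_j$ are non-null, then $R_1\cdots R_N$ is closed and densely defined, and its adjoint is $R_N^*\cdots R_1^*$.
\item Let all $a_j$ be non-null, and let $a_N$ be self-adjoint. If $N\geq 3$, assume that $\mu_N$ is not a point mass at a negative number. Then
$$
R_1\cdots R_{N-1}R_NR_{N-1}^*\cdots R_1^*
$$
is self-adjoint.
\item If all $a_j$ are self-adjoint and injective, then every product $R_{j_1}\cdots R_{j_k}$ is closed and densely defined, and its adjoint is $R_{j_k}\cdots R_{j_1}$.
\end{enumerate}
\end{Theorem}
{\it Proof.}
Part (1) follows from Proposition \ref{prop:sum} and Lemma \ref{lem:crit}. In the other parts, by Proposition \ref{prop:chain} and Lemma \ref{lem:crit}, it suffices to show that neither $W$ nor $W^\dagger$ has a singular chain. Suppose that one is given. All operators below are built from its tree $\cT'$. Since $j\notin\cT'$, the space $\C\xi$ reduces $R_j$.

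In (2) the letters are distinct, so Lemma \ref{lem:new} gives $v_k\neq 0$.

In (4) every $A_l'$ is injective. If $j_l=j$, then $v_{l-1}$ and $A_l'v_{l-1}$ are orthogonal to $\xi$ by (c). So $v_{l-1}\neq 0$ implies $v_l\neq 0$ for every $l$, and again $v_k\neq 0$.

In (3) we have $k=2N-1$, and the letters are $1,\ldots,N,\ldots,1$. If $p\geq N$, the letters from position $p$ on are distinct, and we argue as in (2). Let $p=j<N$, and put
$$
x=v_{N-1}=R_{N-1}^*\cdots R_{j+1}^*\xi,\qquad
v=v_{2N-j-1}=R_{j+1}\cdots R_{N-1}R_Nx .
$$
By Lemma \ref{lem:new}, $x\neq 0$, and the words supporting $x$ do not contain $N$. By (c), $v\perp\xi$. We claim that $v\neq 0$.

If $j=N-1$, then $v=R_N\xi\neq 0$. Otherwise $N\geq 3$ and
$$
\langle R_Nx,x\rangle=\langle v,\xi\rangle=0 .
$$
Write $x=x'+x''$, where $x''$ is the part of $x$ in the active $N$-blocks. The last equation shows that $x''\neq 0$. Hence $\xi_N\in D(a_N)$ and
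$$
\|x'\|^2+\langle a_N\xi_N,\xi_N\rangle\|x''\|^2=0 .
$$
Thus the mean of $\mu_N$ is not positive. By our assumptions $\mu_N$ is then not a point mass, so $a_N\xi_N\notin\C\xi_N$. It follows that $R_Nx$ has a non-zero part on the words which contain $N$, and this part is supported on words which begin with $N$. The span of the words containing $N$ reduces $R_{j+1},\ldots,R_{N-1}$. Applying Lemma \ref{lem:new} to this part, we get $v\neq 0$.

The words supporting $v$ contain only letters greater than $j$. So $R_jv\neq 0$ by Lemma \ref{lem:new}, and $R_jv\perp\xi$. By (b), $v_{2N-j}\neq 0$. The remaining letters $j-1,\ldots,1$ have not occurred in the chain, so Lemma \ref{lem:new} gives $v_k\neq 0$.

In each case we have contradicted $v_k=0$.
\hfill $\blacksquare$

\medskip
The self-adjointness theorem of the Introduction consists of (1), and of (3) applied to $\sqrt{a_1},\ldots,\sqrt{a_{N-1}},a_N$.

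\section{Convolutions associated with trees}

In this section, $W_{\cT}$ is a stable sum or product which is symmetric in form, such as those in Theorem \ref{thm:sa}(1) and (3). Its distribution is denoted by $\nu_{\cT}$.

\begin{Theorem}\label{thm:cont}
If the data are admissible and $\cT_n\to\cT$, then the corresponding operators $W_n$ are self-adjoint for large $n$. They converge to $W_{\cT}$ in the strong resolvent sense.
\end{Theorem}
{\it Proof.}
Checking block by block, we see that $F_n\to F$ and $F_n^*\to F^*$ strongly. For large $n$, stability and Lemma \ref{lem:cay} give self-adjointness, and they bound both inverses in (3.5) uniformly. Hence $U_n\to U$ strongly, and $U=1-2i(W_{\cT}+i)^{-1}$.
\hfill $\blacksquare$

\begin{Corollary}\label{cor:conv}
Under the assumptions of the self-adjointness theorem, the distributions of $S_1+\ldots+S_N$ and of {\rm (1.4)} depend only on $(\cT,\mu_1,\ldots,\mu_N)$. They are jointly weakly continuous in these data. The first one is the convolution $\boxplus_{\cT}(\mu_1,\ldots,\mu_N)$ of \cite{DJW}. For the tree of all words, the second one is $\mu_1\boxtimes\ldots\boxtimes\mu_N$.
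\end{Corollary}
{\it Proof.}
The cyclic subspaces of the vectors $\xi_j$ are copies of $L^2(\mu_j)$. Their free product contains $\xi$ and reduces all the operators. This proves the first claim.

If $\mu_j^{(n)}\to\mu_j$ weakly, realize these measures by multiplication by their quantile functions on $L^2(0,1)$. These functions converge almost everywhere. So the operators, and the square roots of the positive ones, converge in the strong resolvent sense, and Theorem \ref{thm:cont} applies.

The last two statements hold for compactly supported measures. They extend to all measures because $\boxtimes$ and $\boxplus_{\cT}$ are weakly continuous \cite[Section 4]{DJW}.
\hfill $\blacksquare$

\medskip
Formula (3.5) also gives a rate. We use exponential weights, following Combes and Thomas \cite{CT}.

\begin{Theorem}\label{thm:rate}
There is a constant $C$, depending only on the expression $W$ and on the operators $a_j$, with the following property. If two trees $\cT,\cT'$ contain the same words of length at most $n$, where $n\geq 1$, then $d(\nu_{\cT},\nu_{\cT'})\leq C/n$.
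\end{Theorem}
{\it Proof.}
All constants below are independent of $n$ and of the trees. Primes refer to $\cT'$. Let $\Lambda$ act on $\cH^0_\alpha$ as the scalar $\min(|\alpha|,n)$, and diagonally on powers of $\cH$. Put $T_\theta=e^{\theta\Lambda}Te^{-\theta\Lambda}$.

Each of $T=F,F^*$ changes the length of a word by at most one. Thus $T=T^{(-1)}+T^{(0)}+T^{(1)}$, where $T^{(r)}$ changes $\Lambda$ by $r$. These are the Fourier coefficients of $\phi\mapsto e^{i\phi\Lambda}Te^{-i\phi\Lambda}$, so $\|T^{(r)}\|\leq\|T\|$. Since $T_\theta=\sum_re^{r\theta}T^{(r)}$, we get $\|T_\theta-T\|\leq C\theta$ for $0\leq\theta\leq 1$.

Formula (3.5) builds $U$ from $F$, $F^*$ and constant matrices by sums, products and two inversions, and the two inverses are uniformly bounded. By the Neumann series, we can fix $\theta>0$ so small that $\|U_\theta\|\leq 2$, and $\|T_\theta\|\leq C$ for every expression $T$ which occurs in this construction.

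The operators $F-F'$ and $F^*-F'^*$ vanish on words of length less than $n$. Therefore
\begin{equation}\tag{5.1}
\|(T-T')e^{-\theta\Lambda}\|\leq Ce^{-\theta n}
\end{equation}
for $T=F$ and $T=F^*$. This estimate passes to sums. It passes to products and to the two inverses by the identities
\begin{align*}
(T_1T_2-T_1'T_2')e^{-\theta\Lambda}&=T_1(T_2-T_2')e^{-\theta\Lambda}+(T_1-T_1')e^{-\theta\Lambda}(T_2')_\theta,\\
(T^{-1}-T'^{-1})e^{-\theta\Lambda}&=T^{-1}(T'-T)e^{-\theta\Lambda}(T'^{-1})_\theta .
\end{align*}
Hence (5.1) holds for $T=U$. As $\Lambda\xi=0$, we have
$$
(U^m-U'^m)\xi=\sum_{r=0}^{m-1}U^{m-1-r}(U-U')e^{-\theta\Lambda}(U'_\theta)^r\xi ,
$$
and the norm of this vector is at most $C2^me^{-\theta n}$. With $M=\lfloor\theta n/2\rfloor$, it follows that
$$
|\varphi(U^m)-\varphi(U'^m)|\leq Ce^{-\theta n/2}\qquad{\rm for}\ |m|\leq M .
$$

A test function in (1.6) has the form $g\circ\kappa$, where $g$ is $1$-Lipschitz on the unit circle, and we may assume that $g(1)=0$. By Jackson's theorem, $g$ is uniformly within $C/(M+1)$ of a trigonometric polynomial of degree at most $M$. The coefficients of this polynomial are bounded by its supremum norm, hence by a constant. Thus
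$$
|\varphi(g(U))-\varphi(g(U'))|\leq\frac{C}{M+1}+C(2M+1)e^{-\theta n/2},
$$
which is at most a constant times $1/n$.
\hfill $\blacksquare$

\section{Orthogonal decompositions}

For a bounded operator $T$ on a Hilbert space with a distinguished unit vector, put $\psi_T(z)=\sum_{m\geq 1}\varphi(T^m)z^m$ for small $z$, and define $\eta_T$ and $\rho_T$ as in (1.1). The next formula is the multiplicative analog of \cite[Proposition 6.8]{JL}. For two letters it contains the formulas of \cite{L2}.

\begin{Proposition}\label{prop:rec}
Let all $a_j$ be bounded. The transforms $\eta_{\cT}$, $\rho_{\cT}$ of the product $R_1\cdots R_N$ do not depend on the order of the factors. For small $z$,
\begin{equation}\tag{6.1}
\rho_{\cT}(z)=\prod_{j\in I\cap\cT}\rho_{a_j}(\eta_{\cT/j}(z)).
\end{equation}
\end{Proposition}
{\it Proof.}
Let $T$ be bounded, let $z$ be small, and let ${\mathcal L}$ be a Hilbert space. For $h$ in the tensor product with ${\mathcal L}$, denote by $h(\emptyset)\in{\mathcal L}$ its component along the distinguished vector $\xi$. Then
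\begin{equation}\tag{6.2}
h-z(T\otimes 1)h\in\xi\otimes{\mathcal L}\quad\Longrightarrow\quad((T\otimes 1)h)(\emptyset)=\rho_T(z)h(\emptyset).
\end{equation}
Indeed, such a vector $h$ has the form $(1-zT)^{-1}\xi\otimes\ell$.

Take $T=R_1\cdots R_N$. Put $h_N=(1-zT)^{-1}\xi$, $h_{j-1}=R_jh_j$ and $x_j=\langle h_j,\xi\rangle$. Then $h_N-zh_0=\xi$ and $\rho_T(z)=x_0/x_N$. If $j\notin\cT$, then $x_{j-1}=x_j$.

Let $j\in\cT$. The words ending with $j$ span $\cK'\otimes\cH_j^0$, where $\cK'$ is spanned by the words which do not end with $j$. Let $g_i$ be the part of $h_i$ in this space. Let $R_i'$ be the operators of the tree $\cT/j$ on $\cK'$, tensored with the identity. Then
$$
g_N=zg_0,\qquad g_{i-1}=R_i'g_i\quad(i\neq j),\qquad g_{j-1}-R_j'g_j\in\xi\otimes\cH_j^0 .
$$
With $T'=R_j'\cdots R_N'R_1'\cdots R_{j-1}'$, we obtain $R_j'g_j=zT'g_{j-1}$. Since $R_j'$ does not change the $\xi$-component, (6.2) gives
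$$
g_j(\emptyset)=\omega\,g_{j-1}(\emptyset),\qquad{\rm where}\quad\omega=\eta_{T'}(z).
$$
On the block $\{\emptyset,j\}$, the vector $h=x_j\xi_j+g_j(\emptyset)$ satisfies $a_jh=x_{j-1}\xi_j+g_{j-1}(\emptyset)$. Hence $h-\omega a_jh\in\C\xi_j$, and (6.2) gives $x_{j-1}=\rho_{a_j}(\omega)x_j$.

This proves (6.1) for any order of the factors, with a cyclic shift of that order on each branch. The coefficient of $z^m$ on the right side involves only coefficients of order less than $m$ of the functions $\rho_{\cT/j}$. Induction on $m$, for all trees at once, shows that the order is irrelevant.
\hfill $\blacksquare$

\section{Subordination operators and branches}

Let $N=2$. Let $a_1\geq 0$ and $a_2$ be self-adjoint, with $\mu_1,\mu_2\neq\delta_0$. For $0\leq n\leq\infty$, let $\cB_n$ be the tree which consists of $\emptyset$ and of all words of length at most $n$ that end with $2$. Put
$$
\cF_n=\{\alpha,\ \alpha 1:\alpha\in\cB_n\}.
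$$
The tree $\cF_\infty$ contains all words, and it gives the free variables $X_1,X_2$. The space $\cK=\cH_{\cB_\infty}$ is the s-free Fock space. The operators of the tree $\cB_\infty$, restricted to $\cK$, are the operators $\Reven$ and $\Rodd$ of \cite{L2}.

By separating a final letter $1$, we identify $\cH$ with $\cK\otimes\cH_1$. Following \cite{L2}, we put
\begin{equation}\tag{7.1}
y=P_\xi\otimes a_1+P_\xi^\perp\otimes 1,\qquad
B=\sqrt{\Reven}\,\Rodd\sqrt{\Reven},\qquad Y=B\otimes 1 .
\end{equation}

Independence of unbounded variables refers to their bounded functions, as in \cite{Fr}. A pair of self-adjoint operators is {\it monotone independent} if the algebras of their bounded continuous functions vanishing at zero are monotone independent.

For s-freeness \cite{L1,L2} we use the algebra ${\mathcal A}$ of bounded Borel functions of $\Rodd$, and the algebra ${\mathcal A}'$ of the operators $P_\xi^\perp f(\Reven)$, whose internal unit is $P_\xi^\perp$. Let $\psi$ be the state of a unit vector in $\cH_2^0$. Then {\it s-freeness} means three things:
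\begin{itemize}
\item $\psi(P_\xi^\perp)=1$;
\item $\varphi(T_1P_\xi^\perp T_2)=\varphi(T_1T_2)-\varphi(T_1)\varphi(T_2)$ on the algebra generated by ${\mathcal A}$ and ${\mathcal A}'$;
\item $\varphi$ vanishes on alternating products of elements of ${\mathcal A}\cap\ker\varphi$ and ${\mathcal A}'\cap\ker\psi$.
\end{itemize}

\begin{Theorem}\label{thm:sub}
\begin{enumerate}
\item The operators $B$, $Y$ and $\sqrt{X_1}X_2\sqrt{X_1}$ are self-adjoint, and $\sqrt{X_1}X_2\sqrt{X_1}=\sqrt{y}\,Y\sqrt{y}$.
\item The distribution of $y$ is $\mu_1$, and that of $B$ and of $Y$ is $\mu_2\boxslash\mu_1$.
\item The pair $(y-1,Y-1)$ is monotone independent with respect to $\varphi$. The pair $(\Rodd-1,\Reven-1)$ is s-free with respect to $(\varphi,\psi)$.
\item Formula {\rm (1.5)} defines probability measures $\sigma_n$, and the bounds {\rm (1.7)} hold.
\end{enumerate}
\end{Theorem}
{\it Proof.}
Let $Z_n$ be the product $\sqrt{R_1}R_2\sqrt{R_1}$ for the tree $\cF_n$. Let $B_n$ be the same product for the tree $\cB_n$, restricted to $\cK$. Both are self-adjoint by Theorem \ref{thm:sa}(3), and $B_\infty=B$. Comparing blocks, we find
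\begin{equation}\tag{7.2}
R_2^{\cF_n}=R_2^{\cB_n}\otimes 1,\qquad
\sqrt{R_1^{\cF_n}}=\sqrt{y}\,\Big(\sqrt{R_1^{\cB_n}}\otimes 1\Big)=\Big(\sqrt{R_1^{\cB_n}}\otimes 1\Big)\sqrt{y}.
\end{equation}
The domains agree because the second factor $\sqrt{R_1^{\cB_n}}\otimes 1$ is the identity on $\xi\otimes\cH_1$, and $\sqrt{y}$ is the identity on the orthogonal complement.

By (3.3), the graph norm of $B_n$ controls its intermediate vectors. So the product of the three operators tensored with $1$ has the same domain as $B_n\otimes 1$. Hence
\begin{equation}\tag{7.3}
Z_n=\sqrt{y}\,(B_n\otimes 1)\sqrt{y},
\end{equation}
and the case $n=\infty$ is (1).

Let $\nu_n$ be the distribution of $Z_n$, and let $\tau_n$ be that of $B_n$. Thus $\tau_0=\delta_1$ and $\tau_1=\mu_2$. By Lemma \ref{lem:new}, $\xi\notin\ker B_n$, so $\tau_n\neq\delta_0$. We claim that, on $\C^+$,
\begin{equation}\tag{7.4}
\eta_{\nu_n}=\eta_{\mu_1}\circ\eta_{\tau_n},\qquad
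\eta_{\tau_{n+2}}(z)=z\rho_{\mu_2}\big(z\rho_{\mu_1}(\eta_{\tau_n}(z))\big).
\end{equation}
By (2.1) and Lemma \ref{lem:tr}, the right sides are defined and analytic there.

Suppose first that $a_1,a_2$ are bounded. It is then enough to consider small $z$. For the tree $\cB_{n+2}$ we have $\sqrt{R_1}\xi=\xi$, so $B_{n+2}$ has the moments of $R_2R_1$. Since $(\cB_{n+2}/2)/1=\cB_n$, two applications of (6.1) give the second formula.

The first formula is the monotone convolution formula \cite{Be,Fr}, and we recall the argument. We may take $\cH_1=L^2(\mu_1)$. By (7.3), $Z_n$ is the direct integral of the operators $T_x=\sqrt{y_x}B_n\sqrt{y_x}$, where $y_x=xP_\xi+P_\xi^\perp$. The coefficient of $z^m$ in $\eta_T$ is $\varphi(T(P_\xi^\perp T)^{m-1})$, so $\eta_{T_x}=x\eta_{\tau_n}$. Therefore
$$
1+\psi_{\nu_n}(z)=\int\frac{d\mu_1(x)}{1-x\eta_{\tau_n}(z)}=1+\psi_{\mu_1}(\eta_{\tau_n}(z)).
$$
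For unbounded operators, replace $a_j$ by $\max(-r,\min(a_j,r))$ and let $r\to\infty$. All the measures in (7.4) converge weakly by Corollary \ref{cor:conv}. Their transforms converge locally uniformly, and (7.4) follows.

By Corollary \ref{cor:conv}, $\nu_\infty=\mu_1\boxtimes\mu_2$. The first formula in (7.4) and Lemma \ref{lem:tr} then give $\tau_\infty=\mu_2\boxslash\mu_1$. It is clear from (7.1) that $y$ has distribution $\mu_1$. This proves (2).

For finite $n$, (7.4) says that $\tau_n=\sigma_n$ and $\nu_n=\mu_1\circlearrowright\sigma_n$. The trees $\cB_n$ and $\cB_\infty$ contain the same words of length at most $n$, and so do $\cF_n$ and $\cF_\infty$. Thus (4) follows from Theorem \ref{thm:rate}.

It remains to prove (3). A bounded function of $y-1$ vanishing at zero has the form $P_\xi\otimes b$, and a bounded function of $Y-1$ has the form $T\otimes 1$. Monotone independence follows from the identities
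\begin{align*}
(P_\xi\otimes b)(T\otimes 1)(P_\xi\otimes b')&=\varphi(T)\,(P_\xi\otimes bb'),\\
(P_\xi\otimes b)(T\otimes 1)\xi&=\varphi(T)\,(P_\xi\otimes b)\xi ,
\end{align*}
and from the adjoint of the second one.

The first two conditions of s-freeness are immediate. The elements of ${\mathcal A}\cap\ker\varphi$ and of ${\mathcal A}'\cap\ker\psi$ act on the active blocks as $b\otimes 1$, with $b\xi_j\in\cH_j^0$ for $j=2$ and $j=1$ respectively. The latter elements annihilate $\xi$. So an alternating product sends $\xi$ to zero, or into some $\cH^0_\alpha$ with $\alpha\neq\emptyset$. This gives the third condition.
\hfill $\blacksquare$

\medskip
The proof does not use the existence statement in (1.2), and so it gives a new proof of that statement. By Theorem \ref{thm:cont}, the operators $B_n$ and $Z_n$ themselves converge in the strong resolvent sense.

\begin{Remark}
{\rm The factorization does not need positivity. Let $a_1,a_2$ be any non-null closed operators, and put $q=P_\xi\otimes a_1+P_\xi^\perp\otimes 1$. As in (7.2), $X_1=(\Reven\otimes 1)q$ and $X_2=\Rodd\otimes 1$. Theorem \ref{thm:sa}(2) and (3.3) then give
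$$
X_2X_1=(\Rodd\Reven\otimes 1)\,q,
$$
where $X_2X_1$ and $\Rodd\Reven$ are closed and densely defined. This extends the factorization for bounded operators in \cite[Section 7]{L2}.}
\end{Remark}

\section{Sharpness}

\begin{Example}
{\rm The measure $\delta_0$ has to be excluded in Theorem \ref{thm:sub}. If $a_1=0$, then $\Reven=P_\xi$. If, moreover, $\mu_2$ has infinite second moment, then the domain of $B=P_\xi\Rodd P_\xi$ is $\cK\ominus\C\xi$, which is not dense. If $a_2=0$ and $a_1$ is unbounded, then $\sqrt{X_1}X_2\sqrt{X_1}$ is zero on a proper dense subspace, so it is not closed.}
\end{Example}

\begin{Example}
{\rm Negative point masses have to be excluded in Theorem \ref{thm:sa}(3). Take $\cT=\{\emptyset,1,21,321\}$ and $a_3=-1$ on $\cH_3=\C$. Let $\{\xi_2,e\}$ be an orthonormal basis of $\cH_2$, and let $a_2$ be the projection onto $\C(\xi_2+e)$. On
$$
\cH_{\cT}=\C\xi\oplus(\cH_2\otimes\cH_1^0)
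$$
we have $R_2=1\oplus(a_2\otimes 1)$ and $R_3=1\oplus({\rm diag}(1,-1)\otimes 1)$. Thus $R_2R_3R_2=P_\xi$. Let $a_1\geq 0$ be unbounded and non-null, with $\xi_1\in D(a_1)$. Then $R_1R_2R_3R_2R_1$, on $\cH_{\cT}$, is a bounded operator of rank one restricted to the proper dense subspace $D(R_1)$. So it is not self-adjoint.}
\end{Example}

\begin{Example}
{\rm The order $1/n$ is optimal in Theorem \ref{thm:rate} and in the approximation of $\mu_1\boxtimes\mu_2$. Let $\mu_1=\mu_2=(\delta_0+\delta_1)/2$ and $\cH_1=\cH_2=\C^2$. Then $\dim\cH_{\cF_n}=2n+2$, so $\mu_1\circlearrowright\sigma_n$ is carried by at most $2n+2$ points of $[0,1]$. On the other hand, the well-known formula for two free projections gives
$$
\mu_1\boxtimes\mu_2=\frac12\,\delta_0+\frac{dx}{2\pi\sqrt{x(1-x)}},\qquad 0<x<1,
$$
and this density is at least $1/\pi$. Let $f(x)$ be the distance from $\kappa(x)$ to the image under $\kappa$ of those points and of $\{0,1\}$. Since $|\kappa(x)-\kappa(x')|\geq|x-x'|$ on $[0,1]$, this test function gives
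$$
d(\mu_1\circlearrowright\sigma_n,\mu_1\boxtimes\mu_2)\geq\frac1\pi\int_0^1f(x)\,dx\geq\frac{1}{4\pi(2n+3)} .
$$}
\end{Example}

For the tree of all words and $\cH_j=L^2(\mu_j)$, the variables are affiliated with a finite von Neumann algebra. Every self-adjoint polynomial in them is then essentially self-adjoint (see \cite{BV}). One might hope that Theorem \ref{thm:sa} is a case of such a statement for all trees. In fact, the statement fails for every other tree.

\begin{Proposition}
Suppose that every letter occurs in $\cT$, and that $\cT$ is not the tree of all words. Then there are measures $\mu_1,\ldots,\mu_N$ and letters $i\neq j$ such that $S_j+S_i^2S_jS_i^2$ is not densely defined on $\cH_{\cT}$. Here each $a_l$ is multiplication by the variable on $L^2(\mu_l)$.
\end{Proposition}
{\it Proof.}
Choose $\alpha\in\cT$ and a letter $i$ such that $i\alpha$ is a word outside $\cT$. Let $\mu_i=(\delta_{-1}+\delta_1)/2$, and let the other measures have infinite second moment. Then $S_i^2$ is the projection onto the active $i$-blocks, so it equals $0$ or $1$ on each $\cH^0_\beta$. It is $0$ for $\beta=\alpha$, and it is $1$ for any $\beta\in\cT$ which begins with $i$.

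Since $\cT$ is connected, there are words $\beta,j\beta\in\cT$ on which $S_i^2$ takes different values. Necessarily $j\neq i$. If $h$ and $S_i^2h$ both belong to $D(S_j)$, it follows that $\xi_j\otimes h(\beta)\in D(a_j\otimes 1)$. As $\xi_j\notin D(a_j)$, this forces $h(\beta)=0$. So the domain is orthogonal to $\cH^0_\beta\neq 0$.
\hfill $\blacksquare$

\end{document}
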